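\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{rk}{Remark}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\bU}{\mathbb{U}}
\newcommand{\oD}{\overline{\mathbb{D}}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\kT}{\mathfrak{T}}
\newcommand{\kF}{\mathfrak{F}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\sch}{\mathsf{s}}
\newcommand{\pow}{\mathsf{p}}
\DeclareMathOperator{\ex}{ex}

\title{The geometry of random factorizations of a cycle\\ in unbounded genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

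\begin{document}
\maketitle

\begin{abstract}
A factorization of the $n$-cycle into $n-1+2g$ transpositions can be drawn as a growing family of chords of the disk. For a uniform factorization, Th\'evenin found the functional limit of this family when $g=0$, and F\'eray, Louf and Th\'evenin found it for fixed $g$. We settle the remaining case $g\to\infty$, with no assumption on the speed. Macroscopic chords become independent and uniform, and arrive at the rate $p>0$ given by $p=\tanh(p(n-1+2g)/(n-1))$. The Aldous--Pitman fragmentation is replaced by the uniform split-merge chain. The genus of the partial factorization has an explicit deterministic limit on a second, longer time scale. For $g=o(n)$, the two scales are $\sqrt{n/(6g)}$ and $\sqrt{6ng}$. The main tool is an estimate, uniform in the degree, showing that the number of factorizations of a permutation with boundedly many long cycles hardly depends on their lengths.
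\end{abstract}

\section{Introduction}

This paper describes a typical factorization of a long cycle into transpositions when its genus grows with the length of the cycle. We determine the limits of three processes: the chords that represent the factors, the cycle lengths of the partial products, and the genus of the prefixes. We begin with the model and with what is known about it.

\subsection{Factorizations and sieves}

\paragraph*{Factorizations of given genus.}
Let $\kT_n$ be the set of transpositions of $\{1,\dots,n\}$, and let $\zeta=(1\,2\,\cdots\,n)$. Permutations are multiplied from left to right. For $n\ge2$ and $g\ge0$, put
\[
m=n-1+2g,\qquad \kF_{n,g}=\{(t_1,\dots,t_m)\in\kT_n^m:\ t_1\cdots t_m=\zeta\}.
\]
The integer $g$ is the \emph{genus}, and $g=0$ corresponds to minimal factorizations. From now on, $(t_1,\dots,t_m)$ is a uniform element of $\kF_{n,g}$.

We identify $\R/\Z$ with the unit circle through $s\mapsto e^{-2\ii\pi s}$, and draw $(a\,b)$ as the chord joining $a/n$ and $b/n$. For $u\in[0,\infty]$, let $\X_u$ be the union of the circle and of the chords of the $t_i$ with $i\le\min(u,m)$. Following \cite{FLT}, we call such a set a \emph{sieve}. Compact subsets of the closed disk $\oD$ are compared with the Hausdorff distance $d_H$.

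\paragraph*{Earlier results.}
In genus $0$ the chords do not cross. F\'eray and Kortchemski \cite{FK} proved that $\X_{c\sqrt n}$ converges for each $c$. Th\'evenin \cite[Theorem 1.2]{The} proved that the whole process $(\X_{c\sqrt n})_{c\in[0,\infty]}$ converges, and that the face masses of the limit form the Aldous--Pitman fragmentation \cite{AP}. F\'eray, Louf and Th\'evenin \cite{FLT} extended the convergence to each fixed genus. The time scale is still $\sqrt n$, and the limit is obtained from the planar one by $g$ random piecewise rotations. They also showed that the final limiting sieves fill the disk as $g\to\infty$, the limit in $n$ being taken first. Their method adds one handle at a time, with an error $o(1)$ at each step. To our knowledge, no limit theorem was available for $g$ growing with $n$.

\subsection{The sieve-valued process in unbounded genus}

For $g\ge1$, define $y>0$, $p\in(0,1)$ and $\xi>0$ by
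\begin{equation}\label{eq:par}
y\coth y=\frac m{n-1},\qquad p=\tanh y,\qquad \xi=\frac{2y}n .
\end{equation}
Thus $p$ is the positive solution of $p=\tanh(pm/(n-1))$.

Let $U_1,U_2,\dots$ be independent chords, each with two independent uniform endpoints. Let $\bU_k$ be the union of the circle and of $U_1,\dots,U_k$. Almost surely $\bU_k\to\bU_\infty:=\oD$. Independently, let $B_k$ be the number of successes among the first $k$ of a sequence of Bernoulli trials of parameter $p$.

\begin{thm}\label{thm:sieve}
Let $g=g_n$ be any sequence tending to infinity. The factorization can be coupled with $(U,B)$ so that
\[
\sup_{k\ge0}d_H(\X_k,\bU_{B_k})\ \xrightarrow[n\to\infty]{\P}\ 0 .
\]
In particular, the following convergences hold in distribution for the Skorokhod $J_1$ topology on $[0,\infty]$.
\begin{enumerate}
\item[(i)] If $g/n\to0$, then $\big(\X_{c\sqrt{n/(6g)}}\big)_{c\in[0,\infty]}\to(\bU_{\Pi_c})_{c\in[0,\infty]}$, where $\Pi$ is a Poisson process of rate $1$ independent of $U$.
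\item[(ii)] If $g/n\to\gamma\in(0,\infty]$, then $(\X_c)_{c\in[0,\infty]}\to(\bU_{B_{\lfloor c\rfloor}})_{c\in[0,\infty]}$. Here the parameter of $B$ is the positive solution of $p_\gamma=\tanh((1+2\gamma)p_\gamma)$, with $p_\infty=1$.
\end{enumerate}
\end{thm}

Any sequence of genera has a subsequence that is constant or falls under (i) or (ii). Together with \cite{The,FLT}, whose results we neither use nor reprove, Theorem \ref{thm:sieve} therefore gives the limit in every genus regime. We deduce it from a finer approximation in total variation, Theorem \ref{thm:tv}.

\paragraph*{From fragmentation to split-merge.}
Face masses have a natural extension to crossing chords. Take finitely many chords with distinct endpoints, and let a particle move along $\R/\Z$ in the positive direction. Whenever it meets an endpoint, it jumps to the other end of that chord and carries on. Its closed trajectories are the \emph{loops} of the family. Each loop is a union of arcs, and we write $\cM[\,\cdot\,]$ for the nonincreasing sequence of their Lebesgue measures, completed with zeros. For noncrossing chords this is the mass sequence of \cite{The}.

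The process $(\cM[U_1,\dots,U_k])_{k\ge0}$ is the uniform split-merge chain of \cite{DMZZ,Sch}, started from $(1,0,\dots)$. Indeed, a new chord picks two independent size-biased loops, merges them if they differ, and otherwise splits the loop uniformly. On the discrete side, put
\[
\rho_k=t_{k+1}\cdots t_m=t_k\cdots t_1\zeta ,
\]
and let $\mathbf m_k$ be the nonincreasing sequence of the cycle lengths of $\rho_k$, divided by $n$.

\begin{thm}\label{thm:split}
The coupling of Theorem \ref{thm:sieve} can be chosen so that, for every $K>0$,
\[
\max_{k\le K/p}\big\|\mathbf m_k-\cM[U_1,\dots,U_{B_k}]\big\|_{\ell^1}\ \xrightarrow[n\to\infty]{\P}\ 0 .
\]
\end{thm}

\subsection{A second time scale: the genus process}

As in \cite{FLT}, let $G_k$ be the least genus of a factorization of $\zeta$ beginning with $t_1,\dots,t_k$. For fixed $g$, it is shown there that $G$ has a random limit on the scale $\sqrt n$, which is also the scale of the sieve. When $g\to\infty$, the two scales separate and the limit becomes deterministic.

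For $a>1$, let $a^*\in(0,1)$ solve $a^*e^{-a^*}=ae^{-a}$, and set
\[
\ex(a)=\frac{(a-a^*)(a+a^*-2)}{2a}.
\]
Set $\ex(a)=0$ for $a\le1$. This is the limit of $1/N$ times the excess of the largest component of the Erd\H os--R\'enyi graph $G(N,a/N)$.

\begin{thm}\label{thm:genus}
Let $g=g_n\to\infty$, and put $a_k=(1+p)(m-k)/(n-1)$. Then
\[
\max_{0\le k\le m}\left|\frac{G_k}g-\left(1-\frac{\ex(a_k)}{\ex(a_0)}\right)\right|\ \xrightarrow[n\to\infty]{\P}\ 0 .
\]
If moreover $g=o(n)$, the term in parentheses can be replaced by $1-\big(1-k/\sqrt{6ng}\,\big)_+^3$.
\end{thm}

\subsection{An estimate on Hurwitz numbers}

For a partition $\mu=(\mu_1\ge\dots\ge\mu_\ell)$ of $n$, let $N_k(\mu)$ be the number of $k$-tuples of transpositions whose product is a given permutation of type $\mu$. No transitivity is required. For $k\ge1$, put
\[
h_{n,k}=\frac2{n!}\sum_{b=0}^{n-1}(-1)^b\binom{n-1}b\left(\frac{n(n-1-2b)}2\right)_+^k .
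\]
When $k\equiv n-1 \pmod 2$, this equals $N_k((n))$ by a formula of Jackson \cite{Jac}. Our main tool says that $h_{n,k}$ approximates $N_k(\mu)$ as soon as no part of $\mu$ is too small.

\begin{thm}\label{thm:hurwitz}
Fix integers $r\ge0$ and $\ell\ge1$ with $\ell\equiv r+1\pmod 2$.
\begin{enumerate}
\item[(i)] Let $V=m-(n-1)y^2/\sinh^2y$. Then $V/g$ is bounded above and below by positive absolute constants and, as $g\to\infty$, uniformly in $n\ge2$,
\[
h_{n,m-r}\sim\sqrt{\frac2{\pi V}}\ \frac{(m-r)!}{\xi^{m-r}}\ \frac{(2\sinh y)^{n-1}}{n!}.
\]
\item[(ii)] There are $C,\eta,g_0>0$, depending only on $r$ and $\ell$, such that for all $n\ge2$, $g\ge g_0$ and all $\mu\vdash n$ with $\ell$ parts,
\[
\left|\frac{N_{m-r}(\mu)}{h_{n,m-r}}-1\right|\le C\left(\prod_{i=2}^\ell\big(1+R(\mu_i)\big)-1\right),
\quad R(j):=\frac1{\sqrt g}\Big(\frac nj\Big)^{3/2}e^{-\eta gj/n}.
\]
\end{enumerate}
\end{thm}

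The error in (ii) is exponentially small in $g$ when all parts are of order $n$. It still tends to $0$ when they exceed a large multiple of $(n/g)\log g$.

Large genus asymptotics are known for Hurwitz numbers of fixed degree \cite{DHR}, and for the intersection numbers that govern their limit as $n\to\infty$ at fixed genus \cite{Agg}. When both parameters grow, Louf and Teyssier \cite{LT} treat double Hurwitz numbers under the condition $2g/n-\log n\to\infty$. Chapuy, Louf and Walsh \cite{CLW} treat factorizations of the identity of linear length up to a factor $e^{o(n)}$, and Barazer and Louf \cite{BL} treat one-part monotone Hurwitz numbers.

Part (i) is a saddle-point computation on Jackson's formula. Part (ii) starts from an expansion over set partitions, which is a discrete counterpart of Okounkov's formula for $n$-point functions \cite{Ok02} and belongs to the fermionic approach to Hurwitz numbers \cite{Ok00}. We claim no novelty for an expansion of this kind. What we add is that its one-block term dominates, coefficient by coefficient and uniformly in $n$.

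\paragraph*{Outline.}
Section \ref{sec:long} derives Theorems \ref{thm:sieve} and \ref{thm:split} from Theorem \ref{thm:hurwitz}. Section \ref{sec:genus} deals with the genus process. The algebraic work, namely the proofs of Theorem \ref{thm:hurwitz} and Lemma \ref{lem:exact}, is done in Section \ref{sec:hurwitz} and does not rely on the other results.

\section*{Notations}

The value of a constant $C$ may change between occurrences, and $u\asymp v$ means $u=O(v)$ and $v=O(u)$. We write $\ell(\sigma)$ for the number of cycles of $\sigma$, and $n!/z_\mu$ for the number of permutations of type $\mu$. We put
\[
\varsigma(z)=2\sinh(z/2),\qquad H_\mu(x)=\sum_{k\ge0}N_k(\mu)\frac{x^k}{k!},\qquad H_j=H_{(j)} .
\]
In $N_k$ and $H$, a permutation stands for its type. Jackson's formula reads $H_j(x)=\varsigma(jx)^{j-1}/j!$. Finally, \eqref{eq:par} gives, with absolute constants,
\begin{equation}\label{eq:orders}
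2g=(n-1)(y\coth y-1)\asymp n\min(y,y^2),\qquad mp=(n-1)y\ge2g .
\end{equation}

\section{Macroscopic transpositions}\label{sec:long}

Throughout this section $n\to\infty$ and $g=g_n\to\infty$. We show that long transpositions are asymptotically independent, and then that short ones can be ignored.

\subsection*{Notations of Section \ref{sec:long}}
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|l|}
\hline
$|\tau|$ & length $\min(b-a,\,n-b+a)$ of $\tau=(a\,b)$, $a<b$\\ \hline
$\kT_n^\epsilon$ & \emph{long} transpositions, with $|\tau|\ge\epsilon n$; the others are \emph{short}\\ \hline
$\tau^\epsilon$ & $\tau$ if $\tau\in\kT_n^\epsilon$, the identity otherwise\\ \hline
$\varpi$ & $p/\binom n2$, which equals $\xi/m$\\ \hline
$\tilde t_1,\tilde t_2,\dots$ & i.i.d.; uniform in $\kT_n$ with probability $p$, the identity otherwise\\ \hline
\end{tabular}
\end{center}

\subsection{An approximation in total variation}

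\begin{thm}\label{thm:tv}
Fix $\epsilon\in(0,1/2)$ and $K>0$. For any sets $I=I_n\subset\{1,\dots,m\}$ with $|I|\le K/p$, the total variation distance between $(t_i^\epsilon)_{i\in I}$ and $(\tilde t_i^{\,\epsilon})_{i\in I}$ tends to $0$.
\end{thm}

The set $I$ need not be an interval. For instance, the first and the last long factors are asymptotically independent, whereas in genus $0$ they are chords of the same Brownian triangulation. The theorem rests on an estimate of correlation functions.

\begin{prop}\label{prop:corr}
Fix $\epsilon\in(0,1/2)$ and $r\ge1$. Uniformly in $1\le i_1<\dots<i_r\le m$,
\[
\sum_{\tau_1,\dots,\tau_r\in\kT_n^\epsilon}\big|\P(t_{i_1}=\tau_1,\dots,t_{i_r}=\tau_r)-\varpi^r\big|=o(p^r).
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:tv} from Proposition \ref{prop:corr}]
Let $\cX=\{(i,t_i):i\in I,\ t_i\in\kT_n^\epsilon\}$, and define $\tilde\cX$ likewise from $\tilde t$. Below, $\cA$ and $\cB$ range over subsets of $I\times\kT_n^\epsilon$. For each fixed $b$, Proposition \ref{prop:corr} gives
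\[
\sum_{|\cB|=b}\big|\P(\cB\subset\cX)-\P(\cB\subset\tilde\cX)\big|\to0,
\qquad\text{while}\qquad \sum_{|\cB|=b}\P(\cB\subset\tilde\cX)\le\frac{K^b}{b!}.
\]
If $|\cA|=a<b$, the Bonferroni inequalities yield
\[
\Big|\P(\cX=\cA)-\sum_{\cB\supset\cA,\ |\cB|<b}(-1)^{|\cB|-a}\P(\cB\subset\cX)\Big|\le\sum_{\cB\supset\cA,\ |\cB|=b}\P(\cB\subset\cX),
\]
and the same holds for $\tilde\cX$. Hence
\[
\limsup_{n\to\infty}\sum_{|\cA|=a}\big|\P(\cX=\cA)-\P(\tilde\cX=\cA)\big|\le2\binom ba\frac{K^b}{b!}.
\]
Letting $b\to\infty$ shows that the left side vanishes for every $a$. This suffices, since $\E|\tilde\cX|\le K$.
\end{proof}

\begin{rk}
The cases $r=1,2$ of Proposition \ref{prop:corr} and Chebyshev's inequality show that the total number of long factors is $(1-2\epsilon+o(1))\,mp$ in probability. For $g=o(n)$, we have $mp\sim\sqrt{6ng}$.
\end{rk}

\subsection{Proof of the correlation estimate}

The first lemma uses the classical Hurwitz moves. It allows us to deal only with permutations having at most $r+1$ cycles, however far apart the indices are.

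\begin{lem}\label{lem:moves}
For $1\le i_1<\dots<i_r\le m$ and $\tau_1,\dots,\tau_r\in\kT_n$,
\[
\P(t_{i_1}=\tau_1,\dots,t_{i_r}=\tau_r)=\frac{N_{m-r}(\tau_r\cdots\tau_1\zeta)}{h_{n,m}}.
\]
\end{lem}

\begin{proof}
For $(i_1,\dots,i_r)=(1,\dots,r)$, this is the definition of the uniform law. Replacing $(t_i,t_{i+1})$ by $(t_{i+1},\,t_{i+1}t_it_{i+1})$ is a bijection of $\kF_{n,g}$ which moves $t_{i+1}$ one step to the left without changing it. Use such moves to bring $t_{i_1}$ to position $1$, then $t_{i_2}$ to position $2$, and so on. This shows that $(t_{i_1},\dots,t_{i_r})$ has the law of $(t_1,\dots,t_r)$.
\end{proof}

By Theorem \ref{thm:hurwitz} (i), $h_{n,m-r}/h_{n,m}\sim(\xi/m)^r=\varpi^r$. The type $\mu$ of $\tau_r\cdots\tau_1\zeta$ has $\ell\le r+1$ parts, with $\ell\equiv r+1\pmod 2$. Apply Theorem \ref{thm:hurwitz} (ii), keeping the smallest $\eta$ over these values of $\ell$. We get, uniformly in the indices and the transpositions,
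\begin{equation}\label{eq:point}
\left|\frac{\P(t_{i_1}=\tau_1,\dots,t_{i_r}=\tau_r)}{\varpi^r}-1\right|\le o(1)+C\left(\prod_{i=2}^{\ell}(1+R(\mu_i))-1\right).
\end{equation}
Since $jR(j)$ is decreasing in $j$, we also have
\begin{equation}\label{eq:sumR}
\sum_{j\ge1}jR(j)\le\frac{n^{3/2}}{\sqrt g}\int_0^\infty s^{-1/2}e^{-\eta gs/n}\,ds\le\frac{Cn^2}g .
\end{equation}

To read $\mu$ on the disk, we shift the chords slightly. Given transpositions $\tau_i=(a_i\,b_i)$, $i\ge1$, let $\hat\tau_i$ be the chord with endpoints $\frac1n(a_i+\frac1{i+1})$ and $\frac1n(b_i+\frac1{i+1})$. All these endpoints are distinct.

\begin{lem}\label{lem:loops}
For $i_1<\dots<i_r$, the loops of $\hat\tau_{i_1},\dots,\hat\tau_{i_r}$ are in bijection with the cycles of $\tau_{i_r}\cdots\tau_{i_1}\zeta$. A cycle of length $j$ corresponds to a loop of mass $j/n$ containing $j$ multiples of $1/n$.
\end{lem}

\begin{proof}
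Write the position of the particle as $(a+s)/n$, with $a\in\Z/n\Z$ and $s\in[0,1)$. Jumps do not change $s$. As $s$ runs from $0$ to $1$, the integer $a$ is acted on by $\tau_{i_r},\dots,\tau_{i_1}$ in this order, and is then increased by $1$. The distance travelled is $1/n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:corr}]
By \eqref{eq:point}, it is enough to prove that
\begin{equation}\label{eq:goal}
\sum_{\tau_1,\dots,\tau_r\in\kT_n^\epsilon}\left(\prod_{i=2}^\ell(1+R(\mu_i))-1\right)=O(n^{2r}/g).
\end{equation}
A tuple $(\tau_1,\dots,\tau_r)$ is determined by three pieces of data:
\begin{itemize}
\item the smaller element of $\tau_1$, for which there are at most $n$ choices;
\item the order in which the $2r$ endpoints of $\hat\tau_1,\dots,\hat\tau_r$ are met from there, for which there are boundedly many choices;
\item the numbers $d_1,\dots,d_{2r}\ge0$ of multiples of $1/n$ in the successive arcs, whose sum is $n$.
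\end{itemize}
The order determines how the arcs are grouped into loops. By Lemma \ref{lem:loops}, each part of $\mu$ is the sum of the $d$'s over a loop.

Expand the product in \eqref{eq:goal}. Each term is a product of values of $R$ over a nonempty set $\mathcal L$ of loops, which omits at least one loop. Fix the order and $\mathcal L$, and choose an arc outside the loops of $\mathcal L$. Its value of $d$ is determined by the $2r-1$ others, over which we sum freely.

Each remaining arc outside $\mathcal L$ contributes a factor at most $n+1$. By \eqref{eq:sumR}, a loop of $\mathcal L$ made of $s\ge2$ arcs contributes at most
\[
\sum_{j=1}^n(j+1)^{s-1}R(j)\le Cn^{s-2}\sum_{j\ge1}jR(j)\le Cn^s/g .
\]
If a loop consists of a single arc, the two ends of this arc belong to the same chord, so that $d\ge\epsilon n$. Such a loop of $\mathcal L$ contributes at most $\sum_{j\ge\epsilon n}R(j)\le Cn/(\epsilon g)$. As $\mathcal L$ is nonempty, the total is $n\cdot O(n^{2r-1}/g)$, which proves \eqref{eq:goal}.
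\end{proof}

\subsection{Convergence of the sieves and of the cycle lengths}

\begin{proof}[Proof of Theorems \ref{thm:sieve} and \ref{thm:split}]
Fix $K\ge1$ and $\epsilon\in(0,1/4)$, and let $k_0=\lfloor K/p\rfloor$. By \eqref{eq:orders}, $k_0\le m$ for large $n$. In this proof, $C$ depends neither on $K$ nor on $\epsilon$.

We first build $\tilde t$ from $(U,B)$. If trial $i$ fails, $\tilde t_i$ is the identity. If it succeeds, $\tilde t_i$ is obtained by rounding the endpoints of $U_{B_i}$ down to multiples of $1/n$. Should the two rounded points coincide, we use an independent uniform transposition instead; this happens for some $i\le k_0$ with probability at most $K/n$. By Theorem \ref{thm:tv}, there is a coupling and an event $\Omega$ of probability $1-o(1)$ on which no such coincidence occurs and $t_i^\epsilon=\tilde t_i^{\,\epsilon}$ for all $i\le k_0$.

\emph{The sieves.} The chord of a short transposition lies within $\pi\epsilon$ of the circle, and rounding moves a chord by at most $2\pi/n$. So, on $\Omega$, $d_H(\X_k,\bU_{B_k})\le\pi\epsilon+2\pi/n$ for all $k\le k_0$. Both processes are nondecreasing and contained in $\oD$. Hence, on $\Omega$,
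\begin{equation}\label{eq:haus}
\sup_{k\ge0}d_H(\X_k,\bU_{B_k})\le\pi\epsilon+\frac{2\pi}n+d_H(\bU_{B_{k_0}},\oD).
\end{equation}
The variable $B_{k_0}$ has mean at least $K-1$ and variance at most $K$. The last term therefore tends to $0$ in probability as $K\to\infty$, uniformly in $n$.

\emph{The short transpositions.} Let $S$ be the sum of $|t_i|/n$ over the short $t_i$ with $i\le k_0$. If $|\tau|=j$, then $\tau\zeta$ has type $(n-j,j)$, and there are at most $n$ such $\tau$. By \eqref{eq:point} with $r=1$ and by \eqref{eq:sumR},
\begin{equation}\label{eq:S}
\E[S]\le Ck_0\,\varpi\sum_{j<\epsilon n}j\,(1+R(j))\le CK(\epsilon^2+1/g).
\end{equation}
Two crossing chords have a single loop. So, if $\hat t_i$ and $\hat t_{i'}$ cross and $i<i'$, then $t_{i'}t_i\zeta$ is an $n$-cycle. By \eqref{eq:point}, each such value of the pair $(t_i,t_{i'})$ has probability at most $C\varpi^2$. There are at most $\epsilon n^2$ short transpositions, and each is crossed by at most $\epsilon n^2$ values of the other chord. Thus, outside an event of probability $CK^2\epsilon^2$, no short chord among $\hat t_1,\dots,\hat t_{k_0}$ crosses another one of these chords.

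Assume that this is the case, and let $k\le k_0$. Draw the long chords among $\hat t_1,\dots,\hat t_k$, and then the short ones by nonincreasing length. When a short chord is added, its shorter arc contains no earlier endpoint, since the earlier chords are at least as long and do not cross it. This arc simply becomes a new loop. Sorting contracts the $\ell^1$ distance, so Lemma \ref{lem:loops} gives
\[
\big\|\mathbf m_k-\cM[\hat t_i: i\le k,\ t_i\text{ long}]\big\|_{\ell^1}\le2S .
\]

\emph{The long transpositions.} Outside an event of probability $CK^2\epsilon$, the endpoints of $U_1,\dots,U_{B_{k_0}}$ are at mutual distances greater than $2\epsilon$. If $\Omega$ also holds and $n$ is large, the long chords $\hat t_i$, $i\le k$, are obtained from $U_1,\dots,U_{B_k}$ by moving each endpoint by at most $1/n$. This does not change the cyclic order of the endpoints. Altogether, with probability at least $1-CK^2\epsilon-o(1)$,
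\begin{equation}\label{eq:l1}
\max_{k\le k_0}\big\|\mathbf m_k-\cM[U_1,\dots,U_{B_k}]\big\|_{\ell^1}\le2S+4B_{k_0}/n .
\end{equation}

\emph{Conclusion.} Given $\delta>0$, choose $K\ge1/\delta$ large and then $\epsilon$ small. By \eqref{eq:S}, for large $n$ the left sides of \eqref{eq:haus} and \eqref{eq:l1} are both at most $\delta$ with probability at least $1-\delta$. Letting $\delta$ tend to $0$ slowly with $n$ gives the required coupling.

If $g/n\to0$, then $p\sim y\sim\sqrt{6g/n}$, so the jump times of $c\mapsto B_{\lfloor c\sqrt{n/(6g)}\rfloor}$ converge jointly to those of $\Pi$. If $g/n\to\gamma>0$, then $p\to p_\gamma$. This gives (i) and (ii) on $[0,\infty)$. They extend to $[0,\infty]$ because the last term of \eqref{eq:haus} is small uniformly in $n$.
\end{proof}

\section{The genus process}\label{sec:genus}

We now prove Theorem \ref{thm:genus}. The least number of transpositions with product $\rho_k$ is $n-\ell(\rho_k)$, so that
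\begin{equation}\label{eq:G}
2G_k=k+1-\ell(\rho_k).
\end{equation}
In particular $G$ is nondecreasing, $G_0=0$ and $G_m=g$. We shall count cycles through connected components, as Berestycki and Durrett \cite{BD} do for the unconditioned transposition walk. Here the main terms of \eqref{eq:G} may be much larger than their difference, so we first rewrite $G$ in terms of a sum of order $g$.

\subsection*{Notations of Section \ref{sec:genus}}
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|l|}
\hline
$\theta_*$ & $1-1/a_0$, where $a_0=y(\coth y+1)=2y/(1-e^{-2y})$\\ \hline
$\theta$, $a$ & $c\,\theta_*$ for a fixed $c\in(0,1)$, and $(1-\theta)a_0=1+(1-c)(a_0-1)$\\ \hline
$F_n(c)$ & $1-\ex(a)/\ex(a_0)$\\ \hline
$x_1$, $x_2$ & $\theta\xi$ and $(1-\theta)\xi$\\ \hline
$v$, $q$ & $nx_1/2=\theta y$ and $e^{-2v}$\\ \hline
$\phi(z)$ & $1+z-z\coth z=1-2z/(e^{2z}-1)$\\ \hline
\end{tabular}
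\end{center}

\subsection{Reduction to a factorization of random length}

Consider pairs $(\mathbf t',\mathbf t'')$ of sequences of transpositions whose concatenation has product $\zeta$. Let $\kappa$ and $\kappa'$ be their lengths, and give the pair the probability
\[
\Q(\mathbf t',\mathbf t'')=\frac1{H_n(\xi)}\,\frac{x_1^\kappa}{\kappa!}\,\frac{x_2^{\kappa'}}{\kappa'!}.
\]
Let $\rho$ be the product of $\mathbf t''$, and put $\mathcal G=(\kappa+1-\ell(\rho))/2$. Given $\kappa+\kappa'=m$, the concatenation is uniform in $\kF_{n,g}$, the variable $\kappa$ is independent of it and binomial with parameters $(m,\theta)$, and $\mathcal G=G_\kappa$. By Theorem \ref{thm:hurwitz} (i),
\begin{equation}\label{eq:cond}
\Q(\kappa+\kappa'=m)=\frac{h_{n,m}\,\xi^m}{m!\,H_n(\xi)}\asymp g^{-1/2}.
\end{equation}

\begin{prop}\label{prop:conc}
Assume that $g\to\infty$ and $g=O(n)$. For fixed $c\in(0,1)$ and $\delta>0$,
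\[
\Q\big(|\mathcal G-gF_n(c)|>\delta g\big)=O(1/g).
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:genus} from Proposition \ref{prop:conc}]
By extracting subsequences, we may assume that $g/n$ converges in $[0,\infty]$. If the limit is infinite, \eqref{eq:G} gives $G_k/g=k/m+o(1)$ uniformly in $k$. This is the claim, because $a_0\to\infty$ and $\ex(s)=s/2+O(1)$ on $[0,\infty)$.

Otherwise $a_0$ has a finite limit. Since $\ex$ is continuous and $\ex(1+s)\sim\frac23s^3$ as $s\downarrow0$, the functions $F_n$ converge uniformly on $[0,1]$ to a continuous function $F$, with $F(0)=0$ and $F(1)=1$. Put $k_*=\theta_*m\asymp ny$, which tends to infinity. For $k=ck_*$ we have $a_k=a$, and $\ex(a_k)=0$ for $k\ge k_*$.

Condition on $\kappa+\kappa'=m$. By \eqref{eq:cond} and Proposition \ref{prop:conc}, $G_\kappa/g\to F(c)$ in probability, while $\kappa/k_*\to c$ in probability. This holds for each $c\in(0,1)$. As $G$ is nondecreasing with values in $[0,g]$, it follows that
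\[
\max_{k\le m}\big|G_k/g-F(\min(k/k_*,1))\big|\to0
\]
in probability, which is the first assertion. If $g=o(n)$, then $F(c)=1-(1-c)^3$ and $k_*\sim ny\sim\sqrt{6ng}$.
\end{proof}

\subsection{Proof of the concentration estimate}

We need three exact statements, proved in Section \ref{ssec:exact}. The first is the one-part formula of Goulden, Jackson and Vakil \cite{GJV}.

\begin{lem}\label{lem:exact}
For $q\in(0,1)$, $x>0$ and $N\ge1$, put
\[
\omega(\mu)=\frac{\prod_i(1-q^{\mu_i})}{z_\mu(1-q)},\qquad Z_N=\sum_{\mu\vdash N}\omega(\mu)H_\mu(x).
\]
\begin{enumerate}
\item[(i)] For $\mu\vdash n$, $\displaystyle\sum_{\sigma\text{ of type }\mu}H_{\zeta\sigma^{-1}}(x)=\frac{\prod_i\varsigma(nx\mu_i)}{z_\mu\,\varsigma(nx)}$.
\item[(ii)] $Z_N=e^{xN(N-1)/2}\,(1-qe^{-xN})^{N-1}/N!$.
\item[(iii)] For $1\le j<n$, $\displaystyle\sum_{\mu\vdash n-j}\omega(\mu)H_{\mu\cup(j)}(x)\le Z_n+H_j(x)Z_{n-j}$.
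\end{enumerate}
\end{lem}

\begin{proof}[Proof of Proposition \ref{prop:conc}]
Expectations are taken under $\Q$, and $Z_N$ is evaluated at $q=e^{-2v}$ and $x=x_2$. Since $y$ is bounded,
\[
g\asymp ny^2,\qquad \theta=O(y),\qquad v=O(y^2),\qquad x_2\asymp y/n .
\]
We also have $0\le\phi(z)\le\min(1,z)$ and $0\le\phi'(z)\le1$ for $z>0$.

\emph{Step 1: the genus given the cycle type.}
By Lemma \ref{lem:exact} (i), the type $\mu$ of $\rho$ has law $\omega(\mu)H_\mu(x_2)/Z_n$. Moreover, $\E[z^\kappa\mid\mu]$ is proportional to $\prod_i\sinh(zv\mu_i)/\sinh(zv)$. Apply $z\frac d{dz}$ once and twice to its logarithm, at $z=1$. With $Y=\sum_i\phi(v\mu_i)$, this gives
\begin{align*}
\E[2\mathcal G\mid\mu]&=(n-1)v+\phi(v)-Y,\\
\operatorname{Var}(2\mathcal G\mid\mu)&=\sum_iv\mu_i\big(1-\phi'(v\mu_i)\big)-v\big(1-\phi'(v)\big)\le nv=O(g).
\end{align*}
By Chebyshev's inequality,
\begin{equation}\label{eq:step1}
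\Q\big(|2\mathcal G-nv+Y|>\delta g\big)=O(1/g).
\end{equation}

\emph{Step 2: reduction to isolated cycles.}
Call a cycle of $\rho$ \emph{isolated} if no transposition of $\mathbf t''$ joins one of its elements to an element outside it. Let $C_j$ be the number of cycles of length $j$, and $I_j$ the number of isolated ones.

If $\rho$ has type $\mu\cup(j)$, the sequences $\mathbf t''$ for which a given $j$-cycle is isolated are the shuffles of a factorization of this cycle and of a factorization of the rest. Their total weight is $H_j(x_2)H_\mu(x_2)$. Also, $\omega(\mu\cup(j))$ times the multiplicity of $j$ in $\mu\cup(j)$ equals $\frac{1-q^j}j\omega(\mu)$. Put $\beta_j=\frac{1-q^j}jH_j(x_2)$. We obtain, for $j+j'<n$,
\begin{equation}\label{eq:moments}
\E[I_j]=\beta_j\frac{Z_{n-j}}{Z_n},\qquad
\E\big[I_j(I_{j'}-\mathbf 1_{j=j'})\big]=\beta_j\beta_{j'}\frac{Z_{n-j-j'}}{Z_n}.
\end{equation}
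In the same way, $\E[C_j]$ is $\frac{1-q^j}{jZ_n}$ times the left side of Lemma \ref{lem:exact} (iii). Hence
\[
\E[C_j-I_j]\le\frac{1-q^j}j\le2v .
\]

Fix a large constant $A$, and put $J=\lfloor A/y^2\rfloor$. Then $1\le J\le n/4$ for large $n$. Let $Y_A=\sum_{j\le J}\phi(vj)I_j$. There are at most $ny^2/A\le Cg/A$ cycles longer than $J$. The expected number of non-isolated cycles of length at most $J$ is at most $2vJ=O(A)$. For $A$ large enough in terms of $\delta$, Markov's inequality gives
\begin{equation}\label{eq:step2}
\Q(|Y-Y_A|>\delta g)=O(1/g).
\end{equation}

\emph{Step 3: moments of $Y_A$.}
Use Lemma \ref{lem:exact} (ii) to extend $\Lambda(N)=\log Z_N$ to real $N\in[n/2,n]$:
\[
\Lambda(N)=\tfrac12x_2N(N-1)+(N-1)\log(1-e^{-w})-\log\Gamma(N+1),
\]
where $w=x_2N+x_1n\in[y,2y]$. At $N=n$ we have $w=2y$. Since $a=nx_2/(1-e^{-2y})$,
\[
\Lambda'(n)=nx_2+\frac{nx_2}{e^{2y}-1}+\log\frac{1-e^{-2y}}n+O(1/n)=a+\log\frac{x_2}a+O(1/n).
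\]
Put $u=x_2N/w$, which lies in $[1-2\theta,1]$. Then
\begin{align*}
N\Lambda''(N)&=u\,w\coth(w/2)-\frac{u^2w^2}{4\sinh^2(w/2)}-1+O(1/n)\\
&=-(1-u)^2+O(y^2+1/n)=O(y^2).
\end{align*}
By Taylor's formula and Jackson's formula, for $j\le2J$,
\[
\frac{Z_{n-j}}{Z_n}=\Big(\frac{ae^{-a}}{x_2}\Big)^je^{O(j/n+j^2y^2/n)},\qquad
H_j(x_2)=\frac{(jx_2)^{j-1}}{j!}\,e^{O(j^3x_2^2)} .
\]
For fixed $A$, all these error terms are $O(1/g)$. Uniformly in $j,j'\le J$, the two moments in \eqref{eq:moments} therefore equal $\lambda_j(1+O(1/g))$ and $\lambda_j\lambda_{j'}(1+O(1/g))$, where
\[
\lambda_j=\frac{1-q^j}{x_2}\,\frac{j^{j-2}}{j!}\,(ae^{-a})^j\le\frac{Cn}y\,\min(1,vj)\,j^{-5/2}.
\]
This bound shows that $\bar Y:=\sum_{j\ge1}\phi(vj)\lambda_j=O(nv^{3/2}/y)=O(g)$. It also gives $\sum_{j>J}\lambda_j\le CgA^{-3/2}$, with $C$ independent of $A$. Consequently,
\[
|\E[Y_A]-\bar Y|\le CgA^{-3/2}+O(1),\qquad
\operatorname{Var}(Y_A)\le\E[Y_A]+O(\bar Y^2/g)=O(g).
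\]
Take $A$ large and combine Chebyshev's inequality with \eqref{eq:step1} and \eqref{eq:step2}. We obtain, for every $\delta>0$,
\begin{equation}\label{eq:step3}
\Q\big(|2\mathcal G-nv+\bar Y|>3\delta g\big)=O(1/g).
\end{equation}

\emph{Step 4: the value of $\bar Y$.}
For $T\in[0,1]$, the generating functions of rooted and unrooted labelled trees satisfy
\[
\sum_{j\ge1}\frac{j^{j-1}}{j!}(Te^{-T})^j=T,\qquad
\sum_{j\ge1}\frac{j^{j-2}}{j!}(Te^{-T})^j=\Psi(T):=T-\frac{T^2}2 .
\]
Let $b=ae^{-2y}=(1-\theta)y(\coth y-1)$, which is less than $1$. Then $a-b=nx_2$ and $be^{-b}=q\,ae^{-a}$. Since $(1-q^j)\phi(vj)=1-q^j-2vjq^j$, we get
\[
x_2\bar Y=\Psi(a^*)-\Psi(b)-2vb .
\]
Viewing $\Psi$ as a polynomial, we have $\Psi(a^*)-\Psi(a)=a\ex(a)$, and
\[
\Psi(a)-\Psi(b)=nx_2\big(1-(1-\theta)y\coth y\big),\qquad 2vb=nx_2\,\theta y(\coth y-1).
\]
It follows that
\[
nv-\bar Y=n(y\coth y-1)-\frac{n\ex(a)}{1-e^{-2y}} .
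\]
Finally, $a_0^*=y(\coth y-1)$, so that $\ex(a_0)=(1-e^{-2y})(y\coth y-1)$. Thus $nv-\bar Y=\frac n{n-1}\,2gF_n(c)$, and \eqref{eq:step3} completes the proof.
\end{proof}

\section{Generating functions of factorizations}\label{sec:hurwitz}

It remains to prove Lemma \ref{lem:exact} and Theorem \ref{thm:hurwitz}. Both follow from the same determinantal identity.

\subsection*{Notations of Section \ref{sec:hurwitz}}
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|l|}
\hline
$\chi^\lambda$, $f^\lambda$ & irreducible character indexed by $\lambda$, and its degree\\ \hline
$\mathrm{ct}(\lambda)$ & sum of contents, $\frac12\sum_i\lambda_i(\lambda_i+1-2i)$\\ \hline
$\sch_\lambda$, $\pow_\mu$ & Schur and power sum polynomials in $L\ge n$ variables\\ \hline
$\Phi_x$ & linear form $\sch_\lambda\mapsto f^\lambda e^{x\,\mathrm{ct}(\lambda)}/|\lambda|!$, in degrees at most $L$\\ \hline
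$\mathbf e_i$ & $i$-th vector of the canonical basis of $\Z^L$\\ \hline
\end{tabular}
\end{center}
A term with the factorial of a negative integer in its denominator is zero.

\subsection{A determinantal expansion}

We use standard facts on characters and symmetric functions, for which we refer to \cite{LZ,Sta}. The Frobenius formula reads
\begin{equation}\label{eq:frob}
H_\mu(x)=\sum_{\lambda\vdash n}\frac{f^\lambda}{n!}\chi^\lambda(\mu)e^{x\,\mathrm{ct}(\lambda)}=\Phi_x(\pow_\mu).
\end{equation}
For $\alpha\in\Z_+^L$, let $\sch_\alpha=\det[X_j^{\alpha_i+L-i}]/\det[X_j^{L-i}]$. This is zero or, up to sign, a Schur polynomial. We have
\begin{equation}\label{eq:mult}
\pow_k\,\sch_\alpha=\sum_{i=1}^L\sch_{\alpha+k\mathbf e_i}.
\end{equation}
Moreover, for $\sum_i\alpha_i\le L$,
\begin{equation}\label{eq:aitken}
\Phi_x(\sch_\alpha)=\det\left[\frac{e^{x\alpha_i(\alpha_i+1-2i)/2}}{(\alpha_i-i+j)!}\right]_{i,j\le L}.
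\end{equation}
For a partition, this is the determinantal formula for $f^\lambda$. The general case follows because both sides are antisymmetric in the numbers $\alpha_i-i$, as one sees from $\alpha_i(\alpha_i+1-2i)=(\alpha_i-i+\frac12)^2-(i-\frac12)^2$.

For integers $k,i,j\ge1$ and $q\in(0,1]$, define
\[
K_{k,q}(i,j)=q^{i-1}e^{xk(k+1-2i)/2}\,\frac{(1-qe^{-xk})^{k+j-i}}{(k+j-i)!}.
\]
For $q=1$ this can be rewritten as
\begin{equation}\label{eq:K1}
K_{k,1}(i,j)=e^{-xk(i+j-1)/2}\,\frac{\varsigma(xk)^{k+j-i}}{(k+j-i)!}.
\end{equation}

\begin{lem}\label{lem:det}
Let $\Re x>0$, let $\nu_1,\dots,\nu_d$ be positive integers, and let $q_1,\dots,q_d\in(0,1]$. As $L\to\infty$,
\[
\sum_{\substack{i_1,\dots,i_d\le L\\ \text{distinct}}}\Big(\prod_{a=1}^dq_a^{i_a-1}\Big)\Phi_x\big(\sch_{\nu_1\mathbf e_{i_1}+\dots+\nu_d\mathbf e_{i_d}}\big)
\longrightarrow\sum_{i_1,\dots,i_d\ge1}\det\big[K_{\nu_a,q_a}(i_a,i_b)\big]_{a,b\le d}.
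\]
\end{lem}

\begin{proof}
Consider the $L\times L$ matrices
\[
T(i,j)=\frac1{(j-i)!},\qquad M_{k,q}(i,j)=\frac{q^{i-1}e^{xk(k+1-2i)/2}}{(k+j-i)!}.
\]
By \eqref{eq:aitken} and multilinearity in the rows, the left side is the coefficient of $z_1\cdots z_d$ in $\det(T+\sum_az_aM_{\nu_a,q_a})$. As $\det T=1$, this determinant equals $\det(\mathrm{Id}+\sum_az_aT^{-1}M_{\nu_a,q_a})$. Expanding by rows again, the coefficient is
\[
\sum_{i_1,\dots,i_d\le L}\det\big[(T^{-1}M_{\nu_a,q_a})(i_a,i_b)\big]_{a,b\le d}.
\]
Repeated indices may be included here, since they produce equal columns. Now $T^{-1}(i,j)=(-1)^{j-i}/(j-i)!$. With $D=k+j-i$, we get
\[
(T^{-1}M_{k,q})(i,j)=q^{i-1}e^{xk(k+1-2i)/2}\sum_{s=0}^{\min(D,\,L-i)}\frac{(-qe^{-xk})^s}{s!\,(D-s)!}.
\]
This equals $K_{k,q}(i,j)$ as soon as $L\ge k+j$. Since $2^D/D!\le2$, its modulus is always at most $2|e^{xk(k+1-2i)/2}|$, which does not depend on $j$ or $L$ and is summable in $i$. The result follows by dominated convergence.
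\end{proof}

For $\nu=(\nu_1,\dots,\nu_d)$, put
\[
E_\nu(x)=\sum_{i_1,\dots,i_d\ge1}\det\big[K_{\nu_a,1}(i_a,i_b)\big]_{a,b\le d}.
\]
By \eqref{eq:mult}, $\pow_\mu$ is the sum of $\sch_{\mu_1\mathbf e_{i_1}+\dots+\mu_\ell\mathbf e_{i_\ell}}$ over all $i_1,\dots,i_\ell\le L$. Group the terms according to which indices coincide. Then \eqref{eq:frob} and Lemma \ref{lem:det} give, for $\Re x>0$,
\begin{equation}\label{eq:expansion}
H_\mu(x)=\sum_{P}E_{\mu_P}(x).
\end{equation}
Here $P$ ranges over the set partitions of $\{1,\dots,\ell\}$, and $\mu_P$ lists the sums of the $\mu_i$ over the blocks of $P$, starting with the block that contains $1$. The one-block term is $E_{(n)}(x)=\varsigma(nx)^{n-1}/n!=H_n(x)$.

\subsection{Proof of Lemma \ref{lem:exact}}\label{ssec:exact}

The character $\chi^\lambda(\zeta)$ vanishes unless $\lambda$ is a hook $(n-b,1^b)$. In that case it equals $(-1)^b$, and $\mathrm{ct}(\lambda)=n(n-1-2b)/2$. Hooks index the exterior powers of the standard representation, so that for $\mu\vdash N$,
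\begin{equation}\label{eq:hook}
\sum_{b=0}^{N-1}(-q)^b\chi^{(N-b,1^b)}(\mu)=\frac{\prod_i(1-q^{\mu_i})}{1-q}.
\end{equation}
The sum of $\chi^\lambda(\zeta\sigma^{-1})$ over the permutations $\sigma$ of type $\mu$ is $n!\,\chi^\lambda(\zeta)\chi^\lambda(\mu)/(z_\mu f^\lambda)$. By \eqref{eq:frob}, the left side of (i) is therefore $z_\mu^{-1}\sum_\lambda\chi^\lambda(\zeta)\chi^\lambda(\mu)e^{x\,\mathrm{ct}(\lambda)}$. Applying \eqref{eq:hook} with $q=e^{-nx}$ proves (i).

Next, let $Q_N=\sum_{\mu\vdash N}\omega(\mu)\pow_\mu$, so that $Z_N=\Phi_x(Q_N)$. We have $\sch_{N\mathbf e_i}=(-1)^{i-1}\sch_{(N-i+1,1^{i-1})}$ for $i\le N$, and $\sch_{N\mathbf e_i}=0$ for $i>N$. By \eqref{eq:hook},
\[
Q_N=\sum_{b=0}^{N-1}(-q)^b\,\sch_{(N-b,1^b)}=\sum_{i=1}^Lq^{i-1}\,\sch_{N\mathbf e_i}.
\]
Lemma \ref{lem:det} with $d=1$ gives $Z_N=\sum_iK_{N,q}(i,i)$. Summing this geometric series proves (ii).

Finally, the left side of (iii) is $\Phi_x(\pow_jQ_{n-j})$. By \eqref{eq:mult},
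\[
\pow_jQ_{n-j}=Q_n+\sum_{i\ne i'}q^{i-1}\,\sch_{(n-j)\mathbf e_i+j\mathbf e_{i'}} .
\]
Lemma \ref{lem:det} with $d=2$ then yields
\[
\Phi_x(\pow_jQ_{n-j})=Z_n+Z_{n-j}H_j(x)-\sum_{i,i'\ge1}K_{n-j,q}(i,i')\,K_{j,1}(i',i).
\]
The kernels are nonnegative for real $x>0$, and (iii) follows. \qed

\subsection{Proof of Theorem \ref{thm:hurwitz} (i)}

We extract coefficients along a vertical line, on which \eqref{eq:expansion} is valid. For $k\ge1$, put
\[
\mathcal I_k[f]=\frac{k!}{\pi\xi^k}\int_\R\frac{f(\xi(1+\ii u))}{(1+\ii u)^{k+1}}\,du .
\]
By Laplace inversion, $\mathcal I_k[x\mapsto e^{sx}]=2s_+^k$ for real $s$. Expanding $\varsigma(nx)^{n-1}$ thus gives
\begin{equation}\label{eq:Ih}
\mathcal I_k[H_n]=h_{n,k}.
\end{equation}

Let $X$ have density $e^s/(2\sinh y)$ on $[-y,y]$. Then
\[
\E[e^{\ii uX}]=\frac{\sinh(y(1+\ii u))}{(1+\ii u)\sinh y},\qquad
\E[X]=\frac{2g}{n-1},\qquad \operatorname{Var}(X)=1-\frac{y^2}{\sinh^2y}.
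\]
With $k=m-r$, formula \eqref{eq:Ih} becomes
\[
h_{n,k}=\frac{k!\,H_n(\xi)}{\pi\xi^k}\int_\R\varphi(u)\,du,\qquad
\varphi(u)=\E[e^{\ii uX}]^{n-1}(1+\ii u)^{-(2g+1-r)}.
\]
The function $\varphi$ is the characteristic function of a sum of $n-1$ copies of $X$, minus a sum of $2g+1-r$ standard exponential variables, all independent. This variable has mean $r-1$ and variance $V+1-r$.

We have $|X|\le y$, and $y-X$ is an exponential variable conditioned to be at most $2y$. So $\E|X-\E X|^j\le C\min(1,y^j)$ for $j=2,3$, and \eqref{eq:orders} gives $(n-1)\E|X-\E X|^j\le Cg$. In particular $2g\le V\le Cg$, and Lyapunov's condition holds along any sequence $(n,g)$ with $g\to\infty$. Therefore $\varphi(u/\sqrt V)\to e^{-u^2/2}$. For large $g$, Bernoulli's inequality gives
\[
|\varphi(u/\sqrt V)|\le(1+u^2/V)^{-(2g+1-r)/2}\le(1+u^2/C)^{-1}.
\]
By dominated convergence, $\int\varphi\sim\sqrt{2\pi/V}$. The sequence being arbitrary, this is uniform in $n$. Since $H_n(\xi)=(2\sinh y)^{n-1}/n!$, the proof is complete. \qed

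\subsection{Proof of Theorem \ref{thm:hurwitz} (ii)}

Let $\bar E_\nu$ be defined as $E_\nu(\xi)$, with the determinant replaced by the permanent. The terms of \eqref{eq:expansion} with several blocks are controlled by the following bound.

\begin{lem}\label{lem:perm}
There are $C,\eta>0$, depending only on $\ell$, with the following property. If $\nu_1,\dots,\nu_d$ are positive integers with sum $n$, with $2\le d\le\ell$ and $\nu_1\ge n/\ell$, then
\[
\bar E_\nu\le C\,H_n(\xi)\prod_{a=2}^dR(\nu_a).
\]
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:hurwitz} (ii) from Lemma \ref{lem:perm}]
Let $k=m-r$. By \eqref{eq:frob}, $H_\mu(x)=\sum_sw_se^{sx}$ is a finite sum with real exponents. Since $k\equiv n-\ell\pmod2$, we have $H_\mu(-x)=(-1)^kH_\mu(x)$, that is, $w_{-s}=(-1)^kw_s$. Hence $\mathcal I_k[H_\mu]=\sum_sw_ss^k=N_k(\mu)$. By \eqref{eq:expansion} and \eqref{eq:Ih},
\[
N_k(\mu)-h_{n,k}=\sum_{P\text{ with at least two blocks}}\mathcal I_k[E_{\mu_P}].
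\]
From $\varsigma(z)=z\int_{-1/2}^{1/2}e^{zs}\,ds$, we get $|\varsigma(z(1+\ii u))|\le|1+\ii u|\,\varsigma(z)$ for $z>0$. Expand the determinant in $E_\nu$ using \eqref{eq:K1}. In each nonzero term, the exponents of the factors $\varsigma$ are nonnegative and add up to $n$, while the moduli of the exponentials depend only on $\Re x$. Thus $|E_\nu(\xi(1+\ii u))|\le|1+\ii u|^n\bar E_\nu$. For large $g$, it follows that
\[
|\mathcal I_k[E_\nu]|\le\frac{k!\,\bar E_\nu}{\pi\xi^k}\int_\R\frac{du}{(1+u^2)^{g-r/2}}
\le\frac{C\,k!\,\bar E_\nu}{\xi^k\sqrt g}\le C\,h_{n,k}\,\frac{\bar E_\nu}{H_n(\xi)},
\]
where the last step uses part (i).

Lemma \ref{lem:perm} applies to $\nu=\mu_P$, because $\nu_1\ge\mu_1\ge n/\ell$. Choose one index in each block other than the first. As $R$ is decreasing, $\prod_{a\ge2}R(\nu_a)$ is at most the product of the $R(\mu_i)$ over the chosen indices. This is one of the terms in the expansion of $\prod_{i\ge2}(1+R(\mu_i))-1$. Summing over the boundedly many $P$ concludes the proof.
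\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:perm}]
Put $b_a=\nu_a/n$, $\varsigma_a=\varsigma(\xi\nu_a)=2\sinh(yb_a)$ and $\Sigma=\sum_a\varsigma_a$. Let $\mathfrak m$ be the largest atom of the multinomial law with $n$ trials and probabilities $\varsigma_a/\Sigma$.

Consider the term of the permanent indexed by a permutation $\sigma$ of $\{1,\dots,d\}$. The exponents $D_a=\nu_a+i_{\sigma(a)}-i_a$ add up to $n$, so that $\prod_a\varsigma_a^{D_a}/D_a!\le\mathfrak m\,\Sigma^n/n!$. Summing the exponential factors of \eqref{eq:K1} over $i_1,\dots,i_d$ gives
\[
\prod_a\frac1{\varsigma\big(\xi(\nu_a+\nu_{\sigma^{-1}(a)})/2\big)}\le\prod_a\frac1{\varsigma_a},
\]
by log-concavity of $\sinh$. Therefore
\begin{equation}\label{eq:three}
\frac{\bar E_\nu}{H_n(\xi)}\le d!\ \mathfrak m\ \frac{2\sinh y}{\prod_a\varsigma_a}\ \Big(\frac\Sigma{2\sinh y}\Big)^n .
\end{equation}

\emph{The exponential factor.} Let $\beta=\min(b_1,1-b_1)$, so that $\beta\ge(1-b_1)/\ell$. By superadditivity of $\sinh$ and concavity of $\tanh$ on $\R_+$,
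\begin{align*}
\frac\Sigma{2\sinh y}&\le\frac{\sinh(\beta y)+\sinh((1-\beta)y)}{\sinh y}=\frac{\cosh(y/2-\beta y)}{\cosh(y/2)}\\
&=\exp\Big(-\int_{y/2-\beta y}^{y/2}\tanh s\,ds\Big)\le\exp\Big(-\frac{\beta y}2\tanh\frac y2\Big).
\end{align*}
By \eqref{eq:orders}, $ny\tanh(y/2)\asymp g$. The last factor of \eqref{eq:three} is thus at most $\prod_{a\ge2}e^{-2\eta gb_a}$, for some $\eta>0$ depending only on $\ell$.

\emph{The prefactor.} We use $1-e^{-2yb_1}\ge b_1(1-e^{-2y})$ and $1/(1-e^{-z})\le1+1/z$ to get
\[
\frac{2\sinh y}{\prod_a\varsigma_a}=\frac{1-e^{-2y}}{\prod_a(1-e^{-2yb_a})}\le\ell\prod_{a\ge2}\Big(1+\frac1{2yb_a}\Big).
\]
If $y\ge1$, we bound $\mathfrak m$ by $1$. Each factor on the right is then at most
\[
2/b_a=2\sqrt{gb_a}\ g^{-1/2}b_a^{-3/2}\le Cg^{-1/2}b_a^{-3/2}e^{\eta gb_a}.
\]
If $y\le1$, then $n\varsigma_a/\Sigma\asymp\nu_a$. A multinomial vector is a vector of independent Poisson variables conditioned on their sum, and the atoms of a Poisson law of mean $\lambda$ are at most $C\lambda^{-1/2}$. Hence
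\[
\mathfrak m\le C\sqrt n\prod_{a\ge1}\nu_a^{-1/2}\le C\prod_{a\ge2}(nb_a)^{-1/2}.
\]
Since $g\asymp ny^2$ in this case, each index $a\ge2$ contributes at most $C/(yb_a\sqrt{nb_a})\le Cg^{-1/2}b_a^{-3/2}$.

In both cases, the right side of \eqref{eq:three} is at most
\[
C\prod_{a\ge2}g^{-1/2}b_a^{-3/2}e^{-\eta gb_a}=C\prod_{a\ge2}R(\nu_a).\qedhere
\]
\end{proof}

\end{document}
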